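\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\sd}{sd}
\def\hpol{{\mathfrak h}}
\def\EE{{\mathcal E}}
\def\ii{{\mathrm i}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Barycentric Subdivisions of Manifolds and Pure Complexes]
{$h$-Polynomials of Barycentric Subdivisions of Manifolds and Pure Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker proved that the barycentric subdivision of a Boolean cell
complex with non-negative $h$-vector has a real-rooted $h$-polynomial. We
weaken this hypothesis. The conclusion holds for every Boolean cell
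decomposition of a connected closed manifold of dimension different from
$4$, and it can fail in dimension $4$. It also holds for every Eulerian
simplicial complex.

For a connected Buchsbaum complex at most two zeros are non-real, and for an
arbitrary pure complex of dimension $d-1$ at most $O(\sqrt d)$ are. Both
bounds are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Barycentric subdivision tends to move the zeros of face polynomials to the
real line. Brenti and Welker \cite[Theorem 3.1]{BW} showed that one
subdivision makes all zeros real when the $h$-vector is non-negative. This
covers Cohen--Macaulay complexes, but not triangulated manifolds in general:
the $7$-vertex torus has $h$-vector $(1,4,10,-1)$. The subject of this paper
is what happens when the $h$-vector has negative entries.

Our main result keeps only four of the inequalities $h_l\ge0$ and replaces
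the others by conditions which hold whenever the vertex links are
Cohen--Macaulay. It leads to real-rootedness for connected closed manifolds
of every dimension except $4$, where there is a counterexample. We then treat
Eulerian simplicial complexes, with no assumption on homology. Finally we
determine, up to a constant factor, how many zeros can be non-real if the
complex is merely pure.

The theorem of \cite{BW} has been carried over to cubical complexes with
non-negative cubical $h$-vector by Athanasiadis \cite{At}; see also
\cite{HS}. Faustini, Ferroni and Piazza \cite[Theorem 7.4]{FFP} showed that
it fails for general polytopes. The work closest to ours is that of
Juhnke, Samper and Venturello \cite{JSV}. Building on Novik \cite{No}, they
proved $\gamma$-non-negativity for barycentric subdivisions of
odd-dimensional manifolds, a property implied by our results. De Castro
\cite{dC} enlarged the cone of admissible $h$-vectors in a different
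direction, for use in Ehrhart theory.

We now fix notation. A \emph{Boolean cell complex} is a finite regular
CW-complex whose face poset has Boolean lower intervals; simplicial complexes
are examples. Throughout, $\Delta$ is such a complex of dimension
$d-1\ge1$, with $f_j$ faces of dimension $j$ and $f_{-1}=1$. We write
$$p_\Delta(x)=\sum_{j=0}^df_{j-1}x^j=\sum_{l=0}^dh_l\,x^l(1+x)^{d-l},
\qquad \hpol^\Delta(t)=\sum_{l=0}^dh_lt^{d-l}.$$
For $p=p_\Delta$ the polynomial $p^*(x)=(-1)^dp(-1-x)$ corresponds to the
reversed $h$-vector. The $h$-vector is \emph{reciprocal} if $p^*=p$. Let
$\sd(\Delta)$ be the barycentric subdivision, and let $\nu(\Delta)$ be the
number of non-real zeros of $\hpol^{\sd(\Delta)}$, counted with
multiplicity. Since
$\hpol^{\sd(\Delta)}(t)=(t-1)^dp_{\sd(\Delta)}(1/(t-1))$, this is also the
number of non-real zeros of $p_{\sd(\Delta)}$. We call $\Delta$ Buchsbaum, or
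a closed homology manifold, if $\sd(\Delta)$ is one over some field. Theorem
numbers in \cite{BW} refer to the arXiv version.

\section{The Zeros of the Eulerian Polynomials}

Let $\EE$ be the linear operator with $\EE\binom xk=y^k$. Then
$p_{\sd(\Delta)}=\EE(p_\Delta)$ by \cite[Lemma 2.1]{BW}; see also \cite{Br}.
We parametrize $-1<y<0$ by $y=-1/(1+e^u)$ and set
$$L_u(p)=(1+y)\,\EE(p)(y),\qquad c_j=c_j(u)=L_u(x^j).$$
For $u>0$ we have $L_u(p)=\sum_{m\ge0}p(m)(-e^{-u})^m$. Hence, for all real
$u$,
\begin{equation}\label{basic}
c_0=\frac1{1+e^{-u}},\quad c_{j+1}=-c_j',\quad
L_u(p(x+1))=e^u\bigl(p(0)-L_u(p)\bigr).
\end{equation}
Differentiating $c_0(-u)=e^{-u}c_0(u)=1-c_0(u)$ shows that $|c_j|$ is even
for $j\ge1$ and that
\begin{equation}\label{mirror}
L_{-u}(p)=e^{-u}L_u(p(-1-x)).
\end{equation}

For $j\ge1$ and $t=-e^{-u}$ we have $c_j=tA_j(t)/(1-t)^{j+1}$, where $A_j$ is
the Eulerian polynomial of degree $j-1$. By Rolle's theorem $c_j$ has exactly
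$j-1$ real zeros $u_{j,1}>\dots>u_{j,j-1}$, all simple. Put $u_{j,0}=\infty$
and $u_{j,j}=-\infty$. We call $(u_{j,n},u_{j,n-1})$ the $n$-th \emph{lobe}
of $c_j$. On it $c_j$ has sign $(-1)^n$, and $|c_j|$ is largest at
$u_{j+1,n}$. For fixed $u$ let $\lambda(0)=0$ and
$\lambda(j)=\min\{n\ge1:u_{j,n}\le u\}$. Then $\lambda$ is non-decreasing and
$(-1)^{\lambda(j)}c_j\ge0$. If $u=u_{d,n}$, then
$\lambda(d-1)=\lambda(d)=n$.

We shall locate zeros by means of the functionals
$$\Lambda_n(p)=\eps L_u(p)/c_0(u),\qquad u=u_{d,n},\quad\eps=(-1)^n,
\quad1\le n\le d-1.$$
By \eqref{mirror}, $\Lambda_{d-n}(p)=\Lambda_n(p^*)$. The positivity in the
next lemma expresses the known interlacing of the refined Eulerian
polynomials (see \cite{Br}).

\begin{lemma}\label{beta}
Let $u=u_{d,n}$ and $\beta_l=\Lambda_n(x^l(1+x)^{d-l})$. Then
$\beta_0=\beta_d=0$ and $\beta_1=(1+e^u)|c_{d-1}|$. The sequence
$\beta_1,\dots,\beta_{d-1}$ is positive and log-concave.
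\end{lemma}

\begin{proof}
By \eqref{basic}, $L_u((1+x)^j)=-e^uc_j$ for $j\ge1$. This gives
$\beta_0=\beta_d=0$, the value of $\beta_1$, and
$\beta_{d-1}=|c_{d-1}|/c_0>0$.

By induction on $j$, the sequence $(L_u(x^l(1+x)^{j-l}))_{0\le l\le j}$ has
at most one sign change. Indeed, its consecutive differences form, up to
sign, the sequence for $j-1$, so it changes its direction of monotonicity at
most once. Moreover its end terms have opposite signs or both vanish. In
particular $(\beta_l)$ changes direction only once, so $\beta_l>0$ for
$0<l<d$.

Let $G(u)=L_u(x^{l-1}(1+x)^{d-l-1})$. Then
$c_0^2(\beta_l^2-\beta_{l-1}\beta_{l+1})=G'^2-GG''$. We have
$G=A(t)/(1-t)^{d-1}$, where $A$ has only real non-positive zeros by
\cite[Remark 3.3]{BW}. So $G$ is a constant times an exponential times
factors $\sinh\frac{u-v}2$ and $1/\cosh\frac u2$. Thus $\log|G|$ is concave
between zeros, and $G'^2\ge GG''$.
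\end{proof}

The next three lemmas are explicit versions of classical facts on exponential
Euler splines \cite{Sch} and on the zeros of Eulerian polynomials \cite{So}.
We write
$$z_k=u+(2k+1)\pi\ii,\qquad z_0=Re^{\ii\theta}\quad(0<\theta<\pi),$$
and $B_j(X)=L_u((x+X)^j)/j!$. For $j\ge1$ we have $B_j'=B_{j-1}$ and
$B_j(1)=-e^uB_j(0)$. Integration by parts gives
$\int_0^1e^{-z_kX}B_j(X)\,dX=z_k^{-j-1}$. Therefore, for $j\ge1$ and
$0\le X\le1$,
\begin{equation}\label{fourier}
B_j(X)=\sum_{k\in\mathbb Z}\frac{e^{z_kX}}{z_k^{j+1}},\qquad
s_j:=\frac{R^{j+1}c_j}{2\,j!}=\operatorname{Re}\sum_{k\ge0}
\Bigl(\frac R{z_k}\Bigr)^{j+1}.
\end{equation}

\begin{lemma}\label{place}
At $u=u_{d,n}$ we have $n\pi<(d+1)\theta<(n+1)\pi$. Consequently
$\pi\cot\frac{n\pi}{j+1}$ lies in the $n$-th lobe of $c_j$ for $1\le n\le j$.
\end{lemma}

\begin{proof}
Since $x+X=(1-X)x+X(1+x)$, Lemma \ref{beta} gives $\eps B_d>0$ on $(0,1)$.
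The imaginary part of $\int_0^1e^{-z_0X}B_d\,dX=z_0^{-d-1}$ yields
$\eps\sin((d+1)\theta)>0$. So the integers $\lfloor(d+1)\theta/\pi\rfloor$
for $n=1,\dots,d-1$ lie in $[0,d]$, have the parity of $n$, and increase.
They must be $1,\dots,d-1$.
\end{proof}

Let $Z(s)=\sum_{k\ge1}(2k+1)^{-s}$. We shall use $Z(2)<1/4$, $Z(3)<0.052$,
$Z(3.9)<0.02$ and $Z(6)<0.0015$.

\begin{lemma}\label{error}
Let $u\ge0$ and $a=\min(1,15\theta/\pi)$. Then
$|R/z_k|^{\pi/\theta}\le(2k+1)^{-2a}$ for $k\ge1$. Hence
$$|s_j-\cos((j+1)\theta)|\le Z\bigl(2a(j+1)\theta/\pi\bigr).$$
\end{lemma}

\begin{proof}
With $x=(2k+1)^2$ the claim is $1+(x-1)\sin^2\theta\ge x^{2a\theta/\pi}$. The
difference of the two sides is convex in $x$ and vanishes at $x=1$, so it is
enough to take $x=9$. The function $g(\theta)=\log(1+8\sin^2\theta)$ is first
convex and then concave on $[0,\pi/2]$. Thus the minimum of $g/\theta$ on
$[\pi/15,\pi/2]$ is at an endpoint. The endpoint values are $1.41\ldots$ and
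$\frac2\pi\log9=1.39\ldots$. For $\theta\le\pi/15$ use that $g/\theta^2$
decreases.
\end{proof}

\begin{lemma}\label{large}
For $u>0$ and $m\ge1$ let $\mu_m=m^je^{-um}$ and $r_m=\mu_{m+1}/\mu_m$.
\begin{itemize}
\item[(i)] If $\mu_n>\sum_{m\ne n}\mu_m$, then $u$ lies in the $n$-th lobe of
$c_j$.
\item[(ii)] If $j\ge2.8(n+1)^2$, then
$|u_{j,n}-j\log(1+1/n)|<\log\frac54<0.224$. At $u=u_{j,n}$ we then have
$\frac45<r_n<\frac54$, $r_m>\frac{64}5$ for $m<n$, and $r_m<\frac5{64}$ for
$m>n$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), Rouch\'e's theorem shows that $\sum m^jt^m$ has exactly $n$ zeros in
$|t|<e^{-u}$, one of them at $0$. For (ii), the $r_m$ decrease, and
$r_{m-1}/r_m\ge e^{j/m^2}>16$ for $2\le m\le n+1$. Since
$\frac45\cdot\frac{20}{19}+\frac5{59}<1$, part (i) applies to $\mu_n$ when
$r_n=\frac45$ and to $\mu_{n+1}$ when $r_n=\frac54$.
\end{proof}

\begin{lemma}\label{height}
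We have $d\,|c_{d-1}(u_{d,n})|\ge1$ for $3\le n\le d-3$, and
$d\,|c_{d-1}(u_{d,2})|\ge3.5\,(2/e)^d$ for $d\ge7$.
\end{lemma}

\begin{proof}
By symmetry we may assume $n\le d/2$. It suffices to find one point of the
$n$-th lobe of $c_{d-1}$ at which the bound holds.

If $d>15n^2$, take $j=d-1$ and $u=j/n$ in Lemma \ref{large}. Both $r_n$ and
$1/r_{n-1}$ are at most $e^{-j/(3n^2)}\le e^{-5}$. So $u$ is in the $n$-th
lobe and $|c_{d-1}|\ge\frac12(n/e)^{d-1}$, which is enough.

If $d\le15n^2$, take $\theta=n\pi/d$, as Lemma \ref{place} allows. Then
$an\ge1$, so $|s_{d-1}|\ge3/4$ and
$d|c_{d-1}|\ge1.5\,d!\,(\sin\theta/\pi)^d$. Let $k=\min(n,3)$. Stirling's
bound and $\sin x\ge xe^{-0.184x^2}$ for $0\le x\le\pi/2$ give
$$d\,|c_{d-1}|\ge1.5\sqrt{2\pi d}\;e^{-1.82k^2/d}\,(k/e)^d.$$
For $k=3$ the right side increases with $d$ and exceeds $1$ at $d=6$. For
$k=2$ the factor in front of $(2/e)^d$ increases and exceeds $3.5$ at $d=7$.
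\end{proof}

\section{Main Result}

The \emph{short $h$-vector} of $\Delta$, due to Hersh and Novik \cite{HN}, is
the sum of the $h$-vectors of the vertex links. It is the $h$-vector attached
to $p_\Delta'$, and its entries are
$$\tilde h_l=(l+1)h_{l+1}+(d-l)h_l,\qquad0\le l\le d-1.$$
Part (ii) below therefore contains the real-rootedness assertion of
\cite[Theorem 3.1]{BW}.

\begin{theorem}\label{main}
Let $\Delta$ be a $(d-1)$-dimensional Boolean cell complex with non-negative
short $h$-vector and $h_1,h_2\ge0$.
\begin{itemize}
\item[(i)] At most two zeros of $\hpol^{\sd(\Delta)}$ are non-real.
\item[(ii)] If also $h_{d-2},h_{d-1}\ge0$, then all its zeros are real.
\end{itemize}
\end{theorem}

\begin{theorem}\label{manifold}
Let the Boolean cell complex $\Delta$ be a connected closed homology manifold
with $\dim\Delta\ne4$. Then $\hpol^{\sd(\Delta)}$ has only real zeros. The
statement is false for $\dim\Delta=4$.
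\end{theorem}

The proofs rest on two lemmas.

\begin{lemma}\label{count}
If $\Lambda_n(p_\Delta)\ge0$ for $1\le n\le r$, then $\nu(\Delta)\le d-r$.
\end{lemma}

\begin{proof}
Adding $\delta x(1+x)^{d-1}$ with $\delta>0$ to $p_\Delta$ makes the
inequalities strict. The image under $\EE$ then alternates in sign at $y=0$
and the points corresponding to $u_{d,1},\dots,u_{d,r}$. So it has at least
$r$ real zeros. Now let $\delta\to0$.
\end{proof}

Fix $n$ and put
$$w_l=\binom dl\beta_l,\qquad b_j=\binom dj\Lambda_n(x^j),\qquad
\rho_l=w_{l+1}-w_{l+2}+w_{l+3}-\cdots.$$
The sequence $(w_l)$ is log-concave, hence unimodal. Expanding
$\Lambda_n((1+x+sx)^d)$ gives $\sum w_ls^l=\sum b_j(1+s)^j$. In particular
$\sum(-1)^lw_l=\eps$, and
\begin{equation}\label{rho}
\rho_1=w_1+\eps,\quad\rho_2=w_2-w_1-\eps,\quad
\rho_l=\sum_{j\ge1}\binom{j-1}lb_j.
\end{equation}

\begin{lemma}\label{rhopos}
If $n\le2$ or $n\le d-3$, then $\rho_l\ge0$ for all $l\ge1$. If $n=2$,
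$d\ge4$ and $l\ge2$, then
\begin{equation}\label{rho2}
\rho_l\ge\frac{d-2}l\binom{d-4}{l-2}\,d\,|c_{d-1}|.
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$ all $b_j$ with $j\ge1$ are non-negative.

For $n=2$ there is a $j_0$ with $1\le j_0\le d-2$ such that $b_j\le0$ for
$1\le j\le j_0$ and $b_j\ge0$ for $j>j_0$. Let $\gamma_1=0$ and
$\gamma_j=\frac1l\binom{j-2}{l-1}$ for $j\ge2$. This sequence is
non-decreasing, and
$$\rho_l=\gamma_{j_0}\rho_1+\sum_{j\ge1}(\gamma_j-\gamma_{j_0})(j-1)b_j.$$
All terms are non-negative, since $\rho_1=w_1+1$. The term $j=d-1$ alone gives
\eqref{rho2}.

Let $3\le n\le d-3$. Then $w_1=d(1+e^u)|c_{d-1}|\ge1$ by Lemma \ref{height},
so $\rho_1\ge0$. We use induction on $l\ge2$. If
$w_{l+1}\ge w_{l+2}\ge\cdots$, then clearly $\rho_l\ge0$. Otherwise
$w_1\le\dots\le w_{l+2}$. For $l\ge3$ this gives
$\rho_l=\rho_{l-2}+w_l-w_{l-1}\ge0$. For $l=2$ the log-concavity of
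$(\beta_l)$ gives
$$\frac{w_2}{w_1}\ge\frac{2(d-1)}{d-3}\cdot\frac{w_4}{w_3}>2,$$
so $\rho_2\ge w_1-1\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=p_\Delta$, $\eta_l=h_l/\binom dl$ and
$$\kappa_l=\eta_l+\eta_{l+1}=\frac{\tilde h_l}{d\binom{d-1}l}\ge0.$$
Since $w_l=\rho_{l-1}+\rho_l$ and $\rho_{d-1}=0$,
\begin{equation}\label{decomp}
\Lambda_n(p)=\sum_{l=1}^{d-1}w_l\eta_l
=w_1\eta_1+\rho_1\eta_2+\sum_{l=2}^{d-2}\rho_l\kappa_l.
\end{equation}
By Lemma \ref{rhopos} this is non-negative for $n\le d-3$. In case (ii) the
same formula for the reversed $h$-vector gives
$\Lambda_{d-n}(p)=\Lambda_n(p^*)\ge0$ for $n\le2$. Both claims follow from
Lemma \ref{count}, because $\nu(\Delta)$ is even.
\end{proof}

\begin{corollary}\label{buchsbaum}
A connected Buchsbaum Boolean cell complex $\Delta$ has $\nu(\Delta)\le2$,
and $\nu(\Delta)=0$ if $h_{d-2},h_{d-1}\ge0$.
\end{corollary}

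\begin{proof}
The vertex links are Cohen--Macaulay simplicial posets, which have
non-negative $h$-vectors \cite{St}. Clearly $h_1=f_0-d\ge0$. The complex is
strongly connected, so its facets can be ordered so that each one after the
first shares a ridge with an earlier one. Such a facet has at most one new
vertex, and a new vertex comes with $d-1$ new edges. Thus
$f_1\ge\binom d2+(d-1)(f_0-d)$, which is $h_2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
The second assertion is Example \ref{cp2} below. For the first, the
hypotheses of Theorem \ref{main}(i) hold as in Corollary \ref{buchsbaum}. The
vertex links have reciprocal $h$-vectors, so $\kappa_l=\kappa_{d-1-l}$ and
$p^*-p$ is the constant $h_d-1$. If $d$ is even, then $p^{**}=p$ forces
$p^*=p$. So Theorem \ref{main}(ii) applies if $d$ is even, and also if $d=3$.

Let $d=2q+1\ge7$. It remains to show $\Lambda_n(p^*)\ge0$ for $n=1,2$. We have
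$$h_d-1=-2+\sum_{l=0}^{d-1}(-1)^l\kappa_l
=-2\eta_2+\sum_{l=2}^{d-3}(-1)^l\kappa_l.$$
Put $\sigma_l=\rho_l+\rho_{d-1-l}$. From \eqref{decomp} and
$\kappa_{d-2}=\eta_1+\eta_2$ we obtain
$$\Lambda_n(p^*)=(w_1+\rho_{d-2})\eta_1+(\sigma_1-2\eps)\eta_2
+\frac12\sum_{l=2}^{d-3}\bigl(\sigma_l+2\eps(-1)^l\bigr)\kappa_l.$$
So it suffices to prove $\sigma_l\ge2$ for $1\le l\le q$ with
$l\not\equiv n\pmod2$.

\emph{The case $n=1$, $l$ even.} Write $e^{-u}=2^{-d}\tau$. The alternating
series for $c_d$ shows that $c_d<0$ for $\tau\le1$. For $\tau=1.2$ it gives
$e^uc_d\ge-1+\tau-(3/4)^d\tau^2>0$. Hence $1<\tau<1.2$ at $u_{d,1}$. For
$1\le j<d$ the series for $c_j$ has decreasing terms, so
$$2^db_j\Big/\binom dj\ \ge\ \tau(1-2^{j-d}\tau).$$
This is at least $0.48$ for $j=d-1$, at least $3/4$ for $j=d-2$, and at least
$7/8$ for smaller $j$. By \eqref{rho}, $\sigma_l=\sum W_jb_j$ with
$W_j=\binom{j-1}l+\binom{j-1}{d-1-l}$. For $d=7$ only $l=2$ occurs, and
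$$2^7\sigma_2\ge\tfrac78(35+105)+\tfrac34\cdot147+0.48\cdot105>2^8.$$
For $d\ge9$ and $j\ge q+2$ we have $W_j\ge2(j-1)$: either
$\binom{j-1}l\ge\binom{j-1}2$, or $l=q=j-2$. For $d=9$ this gives
$2^9\sigma_l\ge\frac78\cdot840+\frac34\cdot432>2^{10}$. For $d\ge11$ we have
$\sum_{j=q+2}^{d-2}\binom dj\ge2^{d-2}$, so
$\sigma_l\ge\frac3{16}(d+1)>2$.

\emph{The case $n=2$, $l$ odd.} By Lemma \ref{place},
$u>\pi\cot\frac{3\pi}{d+1}>d/3-1.04$. The last inequality holds at $d=7$ and
persists because $\cot x-1/x$ decreases. Lemma \ref{height} now gives
$w_1\ge3.5\,e^{-1.04}(2e^{-2/3})^d>1$, so $\rho_1\ge2$.

Let $k$ be the odd number among $q$ and $q+1$. The factor
$\frac{d-2}k\binom{d-4}{k-2}=\frac{2q-1}k\binom{2q-3}{q-1}$ equals $5$ for
$q=3$ and $14$ for $q=4$, and it is always at least $5\cdot2^{q-3}$. Since
$2(2/e)^2>1$, inequality \eqref{rho2} and Lemma \ref{height} give
$\rho_k\ge17.5\,(2/e)^7>2$. Finally $\rho_l-\rho_{l-2}=w_l-w_{l-1}$, so the
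sequence $\rho_1,\rho_3,\dots,\rho_k$ is unimodal. All its terms are
therefore at least $2$.
\end{proof}

The following examples show that each hypothesis of Theorem \ref{manifold} is
needed. We use the identity
$\hpol^{\sd(\Delta)}(t)=(1-t)^{d+1}\sum_{m\ge0}p_\Delta^*(m)t^m$.

\begin{example}\label{cp2}
The minimal crystallization of $\mathbb{CP}^2$ (see \cite{BS}) is a Boolean
cell complex with $f$-vector $(1,5,10,20,20,8)$. For it
$$\hpol^{\sd(\Delta)}(t)=t^5+58t^4+418t^3+428t^2+53t+2.$$
If the zeros $t_i$ were real, the numbers $-1/t_i$ would be positive. Their
first three power sums are $26.5$, $274.25$ and $2223.625$. Since
$274.25^2>26.5\cdot2223.625$, this contradicts the Cauchy--Schwarz
inequality.
\end{example}

\begin{remark}
The complex in Example \ref{cp2} is not simplicial, and we do not construct a
simplicial counterexample here. The obstruction is a large Euler
characteristic $\chi$. For any connected closed $4$-manifold the three lowest
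coefficients of $\hpol^{\sd(\Delta)}$ are
$$\chi-1,\qquad26\chi+12f_1-30f_0+5,\qquad336\chi+108f_1-330f_0-10.$$
As $f_1\ge2f_0\ge10$, they violate Newton's inequality whenever
$\chi\ge6f_1$.
\end{remark}

\begin{example}\label{boundary}
Let $\Delta$ have the facets $\{i+1,\dots,i+d\}$, read modulo $2d$. This is a
connected simplicial manifold with boundary (compare \cite{Ku}), and
$p_\Delta^*=(-1)^d+2d\,x^{d-1}(1+x)$. The four lowest coefficients of
$\hpol^{\sd(\Delta)}$ have absolute values of order $1$, $d$, $d2^d$ and
$d3^d$. So the reciprocals $x_i$ of its zeros satisfy $\sum x_i^2=O(d2^d)$,
while $|\sum x_i^3|$ is of order $d3^d$. Real numbers satisfy
$|\sum x_i^3|\le(\sum x_i^2)^{3/2}$, and $3>2^{3/2}$. Hence $\nu(\Delta)=2$
for all large $d$, and Corollary \ref{buchsbaum} is sharp.
\end{example}

\begin{example}\label{disjoint}
Glue two tetrahedra along their boundaries, and let $\Delta$ be the disjoint
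union of two copies of the result. Then
$\hpol^{\sd(\Delta)}=t^4+28t^3+38t^2+28t+1$, which has two non-real zeros.
\end{example}

\section{Eulerian Complexes}

For simplicial complexes with reciprocal $h$-vector, all assumptions on
homology and connectivity can be dropped.

\begin{theorem}\label{eulerian}
Let $\Delta$ be a pure simplicial complex with reciprocal $h$-vector in which
every ridge lies in at least two facets. Then all zeros of
$\hpol^{\sd(\Delta)}$ are real, negative and simple. In particular this holds
for every Eulerian simplicial complex.
\end{theorem}

By Example \ref{disjoint}, the theorem does not extend to Boolean cell
complexes. For the proof we need the polynomials
$$T_k(x)=\sum_{j=k}^d\binom{d+1}jx^j,\qquad0\le k\le d.$$

\begin{lemma}\label{tails}
If $1\le n\le d/2$, then $\Lambda_n(T_0)>0$ and $\Lambda_n(T_k)\ge0$ for all
$k$.
\end{lemma}

\begin{proof}
Here $u=u_{d,n}\ge0$. Since $T_0=(1+x)^{d+1}-x^{d+1}$ and $u$ lies in lobe
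$n+1$ of $c_{d+1}$, we have $\eps L_u(T_0)=(1+e^u)|c_{d+1}|>0$.

Let $J$ be the largest $j$ with $\lambda(j)\le n-2$, and $J=-1$ if $n=1$. For
$J<j\le d$ the numbers $\eps c_j$ are first non-positive and then
non-negative. Hence it suffices to treat $k\le J+1$. For $k=i+1$ with
$0\le i\le J$, the claim follows from
\begin{equation}\label{goal}
\Bigl|\sum_{j=0}^i\binom{d+1}jc_j\Bigr|\le(1+e^u)|c_{d+1}|.
\end{equation}
There is nothing to prove for $n=1$. For $n=2$ we have $J=0$; if also $d=4$,
then $u=0$ and both sides of \eqref{goal} equal $1/2$. So let $n\ge2$ and
$d\ge5$, and let $a$ be as in Lemma \ref{error}.

\emph{Case 1: $a=1$ or $an\ge3$.} By Lemma \ref{place} the error in Lemma
\ref{error} for $j=d$ is at most $Z(2an)$, where $2an\ge4$, and $2an\ge6$ if
$n\ge3$. As $s_d=0$, it follows that
\begin{equation}\label{phase}
|(d+1)\theta-(n+\tfrac12)\pi|<0.021,\quad\text{and}\ <0.002\ \text{if}\
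n\ge3.
\end{equation}
By \eqref{fourier},
$$s_{d+1}=s_{d+1}-s_d\cos\theta
=\operatorname{Re}\sum_{k\ge0}(R/z_k)^{d+1}(R/z_k-\cos\theta).$$
The term $k=0$ contributes $-\sin\theta\sin((d+1)\theta)$, and
$|R/z_k-\cos\theta|\le(2k+1)\sin\theta$. Hence
\begin{equation}\label{slope}
|s_{d+1}|\ge(0.99-Z(3))\sin\theta>0.9\,\pi/R.
\end{equation}

We next bound $J$ for $n\ge3$. If $(j+1)\theta\ge(n-1)\pi$, then
$\lambda(j)\ge n-1$ by Lemma \ref{place}. Suppose that
$(n-\frac32)\pi+0.053\le(j+1)\theta<(n-1)\pi$. Then $\lambda(j)\ge n-2$, and
the error in Lemma \ref{error} is at most $Z(3)<\sin0.053$. So $c_j$ has sign
$(-1)^{n-1}$, and again $\lambda(j)\ge n-1$. Thus
$(J+1)\theta<(n-\frac32)\pi+0.053$, and \eqref{phase} gives
\begin{equation}\label{gap}
(d-J)\theta>6.2.
\end{equation}
If $u\ge1.3$, then $\theta<1.18$, so \eqref{phase} gives \eqref{gap} for
$n=2$ as well.

Put $M=d-i$. By Taylor's formula for $B_{d+1}(1)$, the sum in \eqref{goal} is
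$$\frac{(d+1)!}{M!}\int_0^1(1-X)^MB_i(X)\,dX.$$
We have $\sum_{k\in\mathbb Z}|z_k|^{-2}=\tanh(u/2)/(2u)\le\pi/(4R)$, because
$\coth^2x\ge x^{-2}+2/3$. Together with \eqref{fourier} and $B_0=c_0$, this
gives $|B_i(X)|\le Ce^{uX}R^{-i}$, where $C=0.8$ for $u\le1.3$ and $C=1$
otherwise. Now use $e^{uX}\le(1-X)^{-u}$ and \eqref{slope}. They show that
\eqref{goal} holds whenever $u<M+1$ and
$$\Phi_M(u):=\frac{C\,R^{M+3}}{2\pi\,M!\,(M+1-u)(1+e^u)}\le0.9.$$

Suppose first that $u\le1.3$ and $M\ge5$. Then $\Phi_M\le\Phi_5$. The function
$\log\Phi_5$ is convex on $[0,1.3]$, since there
$8(\pi^2-u^2)/R^4>1/4$. Its endpoint values give $\Phi_5(0)<0.84$ and
$\Phi_5(1.3)<0.87$.

Suppose next that $u>1.3$. By \eqref{gap} we have $\theta>6.2/M$, so $M\ge6$
and $u<0.51M$. In this range $(M+3)u>R^2$, so $\Phi_M$ increases with $u$, and
we may take $\theta=6.2/M$. Then $\Phi_6<0.68$ and $\Phi_7<0.51$. For
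$M\ge8$ we have $R\le0.562M$ and $R-u=\pi\tan(\theta/2)<1.29$. Stirling's
bound gives $\Phi_M\le0.084\,M^{3/2}(0.871)^M<0.7$.

By \eqref{gap}, the only remaining possibility is $n\ge3$, $i=J=d-4$ and
$\theta>1.55$. Here we check $\Lambda_n(T_{d-3})>0$ directly. It is a positive
multiple of
$$\tfrac12\eps s_{d-1}+\tfrac R6\eps s_{d-2}+\tfrac{R^2}{24}\eps s_{d-3}.$$
By \eqref{phase} and Lemma \ref{error},
$|\eps s_{d-r}-\sin r\theta|<0.002+Z(3.9)$ for $1\le r\le3$. As $R<3.143$, the
expression exceeds $0.485-0.016-0.422>0$.

\emph{Case 2: $a<1$ and $an<3$.} By Lemma \ref{place}, $d+1>15n/a$. So
$d\ge30$ if $n=2$, and $d\ge5n^2$ if $n\ge3$. Thus Lemma \ref{large}(ii)
applies with $j=d$. Since $\log(1+1/n)>1/(n+\frac12)$, it gives $u\ge4.2n$.

We claim that $d-J\ge1.8u$. For $n=2$ this follows from $u<0.406d+0.224$. For
$n\ge3$ we have $d\ge(n+0.47)(u-0.224)$ and
$$J\le(n-\tfrac32)(u+0.224).$$
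The last bound follows from $u\ge4.2n$ if $J<2.8(n-1)^2$, and otherwise from
$u\ge u_{J,n-2}$ and Lemma \ref{large}(ii). Hence
$d-J\ge1.97u-0.448n\ge1.8u$.

Let $\mu_m=m^de^{-um}$. Then $c_{d+1}=c_{d+1}-nc_d=\sum(-1)^m(m-n)\mu_m$, and
the bounds on the ratios $r_m$ give
$$|c_{d+1}|\ge\mu_{n+1}-2\mu_{n+2}-\mu_{n-1}\ge0.74\,\mu_{n+1},\qquad
\sum_mm\mu_m\le2.5(n+1)\mu_{n+1}.$$
Using $|c_j|\le\sum_{m\ge0}m^je^{-um}$, we get
\begin{align*}
\sum_{j\le J}\binom{d+1}j|c_j|
&\le2^{J-d-1}\sum_{m\ge0}(m+2)^{d+1}e^{-um}\\
&\le1.7(n+1)\,2^{J-d}e^{2u}\,|c_{d+1}|.
\end{align*}
Finally $2^{d-J}e^{-u}\ge e^{0.24u}\ge e^n>1.7(n+1)$, which proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eulerian}]
Let $\sigma$ be a face with $j<d$ vertices. Choose a facet containing
$\sigma$, a ridge of it containing $\sigma$, and a second facet through that
ridge. This shows that the link of $\sigma$ has at least $d+1-j$ vertices. So
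$(j+1)f_j\ge(d+1-j)f_{j-1}$, that is, $f_{j-1}/\binom{d+1}j$ is
non-decreasing. Hence $p=p_\Delta$ is the sum of $T_0$ and a non-negative
combination of $T_1,\dots,T_d$.

By Lemma \ref{tails}, $\Lambda_n(p)>0$ for $n\le d/2$. Since $p^*=p$, this
holds for all $n$. Moreover $\EE(p)(0)=1$ and $\EE(p)(-1)=p(-1)=(-1)^d$. So
$\EE(p)$ has $d$ distinct zeros in $(-1,0)$.
\end{proof}

A reciprocal polynomial with only negative zeros has a non-negative
$\gamma$-vector \cite{Ga}. So the following corollary removes, for simplicial
complexes, the Buchsbaum hypothesis from \cite[Theorem C]{JSV}.

\begin{corollary}
The barycentric subdivision of an Eulerian simplicial complex has a
non-negative $\gamma$-vector. In particular, it satisfies the Charney--Davis
inequality.
\end{corollary}

\section{Behavior in High Dimension}

Without any hypothesis nearly all zeros can be non-real. Adding $N$ isolated
vertices adds $Ny$ to $p_{\sd(\Delta)}$, so $\nu(\Delta)\ge d-3$ for large
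$N$. Purity alone changes the picture.

\begin{theorem}\label{pure}
There is an absolute constant $C$ such that $\nu(\Delta)\le C\sqrt d$ for
every pure $(d-1)$-dimensional Boolean cell complex $\Delta$. For every
$d\ge2$ some pure $(d-1)$-dimensional simplicial complex has
$\nu(\Delta)\ge\sqrt{2d}-4$.
\end{theorem}

We need Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}. Let $W$ be
holomorphic on $|z|\le r$, with $W(0)=1$ and $|W|<e^M$, where $M>1$. The lemma
states that $|W'/W-\sum1/(z-\zeta)|=O(M/r)$ for $|z|\le r/4$, where $\zeta$
runs over the zeros with $|\zeta|\le r/2$.

\begin{proof}[Proof of the upper bound]
All implied constants are absolute, and we may assume that $d$ is large. Set
$$W(z)=\sum_{j=1}^d\frac{j!\,f_{j-1}}{d!\,f_{d-1}}z^{d-j},\qquad
H(z)=\frac{W(z)}{z^{d+1}}.$$
By \eqref{fourier},
\begin{equation}\label{G}
G(u):=\frac{L_u(p_\Delta)}{2\,d!\,f_{d-1}}
=\frac{c_0}{2\,d!\,f_{d-1}}+\operatorname{Re}\sum_{k\ge0}H(z_k).
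\end{equation}
We must show that $G$ has $d-O(\sqrt d)$ real zeros.

Purity gives $f_{j-1}\le\binom djf_{d-1}$. So $|W(z)|\le e^{|z|}$, and
$W(0)=1$. By Jensen's formula the multiset $\mathcal Z$ of zeros of $W$ in
$|z|\le4\sqrt d$ has $O(\sqrt d)$ elements. By Landau's lemma, on
$|z|\le2\sqrt d$ we have
\begin{equation}\label{landau}
W(z)=e^{g(z)}\prod_{\zeta\in\mathcal Z}(1-z/\zeta),\qquad g(0)=0,\quad
|g'|\le C_1,
\end{equation}
with an absolute constant $C_1$.

Fix a small absolute constant $\delta>0$. The points
$\pi\cot\frac{m\pi}{d+1}$ cut the line into intervals, on each of which
$\arg z_0^{d+1}$ changes by $\pi$. We consider the $d-O(\sqrt d)$ intervals
contained in $[-\delta\sqrt d,\delta\sqrt d]$. Let $I$ be one of them or a
neighbor of one. Since $d\theta/du=-\pi/R^2$, its length $|I|$ is within a
factor $2$ of $R^2/(d+1)$ at each point of $I$. Thus
$\pi^2/(d+1)\le|I|\le2\delta^2$, and neighboring lengths differ by a factor of
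at most $4$.

For $\zeta\in\mathcal Z$ let $\xi=\operatorname{Re}\zeta$,
$b=|\pi-\operatorname{Im}\zeta|$ and
$$\varphi_\zeta(u)=\frac12\log\frac{(u-\xi)^2+(b+2\pi)^2}{(u-\xi)^2+b^2}.$$
This function decreases with $|u-\xi|$ and has integral $2\pi^2$. Bernoulli's
inequality gives
$\log|(z_k-\zeta)/(z_0-\zeta)|\le k^2\varphi_\zeta(u)$ for $k\ge1$.

Call $I$ \emph{bad} if $I$ or a neighbor contains the real part of some
$\zeta\in\mathcal Z$, or if $|I|\sum_\zeta\max_I\varphi_\zeta>1$. There are
$O(\sqrt d)$ intervals of the first kind. For any other $I$ we have
$|I|\max_I\varphi_\zeta\le4\int_{I'}\varphi_\zeta$, where $I'$ is the neighbor
on the side of $\xi$. Summing over $I$ and $\zeta$ shows that at most
$8\pi^2|\mathcal Z|$ further intervals are bad.

Let $u$ lie in a good interval $I$. If $k\ge1$ and $|z_k|\le2R$, then
\eqref{landau} gives, for small $\delta$,
$$\Bigl|\frac{W(z_k)}{W(z_0)}\Bigr|\le e^{2\pi kC_1+k^2/|I|}\le e^{2k^2/|I|}.$$
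On the other hand, $\log(1+x)\ge x/3$ for $0\le x\le3$, so
$$\Bigl|\frac{z_k}{z_0}\Bigr|^{d+1}
=\Bigl(1+\frac{4\pi^2k(k+1)}{R^2}\Bigr)^{(d+1)/2}\ge e^{3k^2/|I|}.$$
These $k$ therefore contribute at most $|H(z_0)|/4$ to \eqref{G}.

If $|z_k|>2R$, then $|H(z_k)|\le H(2R)(2R/|z_k|)^2$, because $H$ is a
non-negative combination of $z^{-2},\dots,z^{-d-1}$. These $k$ contribute
$O(d)\,e^{2\sqrt d}(2R)^{-d-1}$. Since
$|z_0-\zeta|\ge\pi^2/(d+1)$ for all $\zeta\in\mathcal Z$, equation
\eqref{landau} gives $|H(z_0)|\ge R^{-d-1}e^{-O(\sqrt d\log d)}$. Hence these
terms, and the first term of \eqref{G}, are $o(|H(z_0)|)$. Altogether
$$|G(u)-\operatorname{Re}H(z_0)|\le\tfrac12|H(z_0)|
\quad\text{on good intervals.}$$

Consider a maximal run of $s$ good intervals, on which $\arg W(z_0)$ has total
variation $V$. Along it $\arg H(z_0)$ changes by at least $s\pi-V$. Wherever
$H(z_0)$ is real, $G$ has the same sign. So $G$ has at least $s-V/\pi-2$ zeros
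in the run. There are $O(\sqrt d)$ runs, and by \eqref{landau} the sum of all
$V$ is at most $\pi|\mathcal Z|+2\delta C_1\sqrt d=O(\sqrt d)$. The bound
follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $m=\lfloor\sqrt{2d}-\frac12\rfloor<d$ and
$$p_0(x)=x^{d-m}(x+1)\cdots(x+m)=\sum_j\omega_j\binom djx^j.$$
Then $\omega_0=0$ and $\omega_{d-1}=m(m+1)/(2d)\le1=\omega_d$. By Newton's
inequalities the $\omega_j$ are non-decreasing. So for rational $\delta>0$ the
polynomial $p=p_0+\delta x^d$ is a non-negative rational combination of the
polynomials $P_k=\sum_{j\ge k}\binom djx^j$ with $1\le k\le d$.

By \eqref{mirror}, $\EE(p_0)(-1-y)=\EE(p_0(-1-x))(y)$. The polynomial
$p_0(-1-x)$ vanishes at $0,\dots,m-1$ and not at $m$. Hence $\EE(p_0)$ has a
zero of order exactly $m$ at $-1$, whereas $\EE(x^d)(-1)\ne0$. For small
$\delta$ this zero splits into $m$ zeros of $\EE(p)$, which asymptotically
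form a regular $m$-gon around $-1$. At least $m-2$ of them are non-real.

It remains to approximate $p$. For a prime $q\ge d$ let $K_{k,q}$ be the pure
simplicial complex whose facets are the graphs $\{(i,g(i)):1\le i\le d\}$ of
the polynomials $g$ over $\mathbb F_q$ of degree less than $k$. It has
$\binom djq^{\min(j,k)}$ faces with $j$ vertices, so
$q^{-k}p_{K_{k,q}}\to P_k$ as $q\to\infty$. Taking disjoint unions, we obtain
pure complexes $\Delta$ for which a multiple of $p_\Delta$ is arbitrarily
close to $p$. Non-real zeros persist under small perturbations, so eventually
$\nu(\Delta)\ge m-2\ge\sqrt{2d}-4$.
\end{proof}

Theorem \ref{pure} gives the order of growth but not the constant.

\begin{problem}
Let $\nu_d$ be the maximum of $\nu(\Delta)$ over pure complexes of dimension
$d-1$. Decide whether $\nu_d/\sqrt d$ converges, and find the limit.
\end{problem}

\end{document}
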